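\documentclass[reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rational approximation with several commuting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, the theorems of Roth and Schmidt hold, with their usual exponents, for the solutions of every algebraic partial differential equation, linear or not, outside a Kolchin-closed set of exceptions. One such set serves for all solutions of a given system, and its differential type is no greater than that of the system. In positive type, the set cannot in general be made finite.
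\end{abstract}

\maketitle

How closely can a rational function approach a solution of a system of partial differential equations? The answer found here is that, if the order of contact exceeds $2+\eps$ times the degree by more than a certain constant, then the rational function must itself solve a second system. The number $2$ does not depend on the order or degree of the equations, or on the number of independent variables. The second system does not depend on the solution being approached, and it has no greater \emph{differential type} than the first: its solutions involve arbitrary functions of no more variables. This is Corollary~\ref{cor:roth}, the case $n=2$ of a subspace theorem for linear forms in $n$ variables, Theorem~\ref{thm:main}.

With one derivation, the question is Kolchin's \cite{K59,K66}. He obtained an analogue of Liouville's theorem, with an exponent depending on the equation, and asked whether $2+\eps$ would do. For \emph{linear ordinary} equations it does, by work of the Chudnovskys \cite{CC} and Osgood \cite{O}. My setting is that of Pierce \cite{P}, restricted to characteristic $0$: there are $m$ commuting derivations, and the equations are arbitrary. A solution then usually generates a field of infinite transcendence degree. For such solutions I know of no earlier result with Roth's exponent, even when the equations are linear. The exceptional set really can be infinite, and whenever the approximations to a given solution have unbounded degree, the bound on their type is attained (Corollary~\ref{cor:type}). In finite transcendence degree, the theorem confines the exceptions to a finite-dimensional set; I do not prove the finiteness that Kolchin's question asks for in that case.

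Differential type is recalled in \S\ref{sect:back}, and earlier work with a single derivation in \S\ref{sect:one}. In \S\ref{sect:several}, I fix the setting and show by examples what can be hoped for. The theorem is proved in \S\ref{sect:main}.

\section{Differential-algebraic background}\label{sect:back}

The standard reference is Kolchin \cite{K73}. All fields have characteristic $0$. A differential field carries a set $\Delta$ of commuting derivations $\partial_0,\dots,\partial_{m-1}$, where $m\geq1$. Derivatives $\partial^{\sigma}a$ are indexed by $\omega^m$, which has the product ordering $\leq$; and $\size{\sigma}$ is the sum of the entries of $\sigma$.

Let $E$ be a differential field. An element of an extension $F$ is \textbf{$\Delta$-algebraic} over $E$ if its derivatives are algebraically dependent over $E$. Such elements form a differential subfield of $F$, which contains every element of $F$ that is $\Delta$-algebraic over it \cite[Ch.~II]{K73}. A finite tuple $a$ has \textbf{type at most $\tau$} over $E$, where $\tau\in\omega$, if the transcendence degree of $E(\partial^{\sigma}a\colon\size{\sigma}\leq s)$ over $E$ is $O(s^{\tau})$. The least such $\tau$ is the (differential) \textbf{type} of $a$. It can be detected by forgetting derivations.

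\begin{lemma}\label{lem:type}
Suppose $\tau<m$. A tuple has type at most $\tau$ over $E$ if and only if each of its entries is $\Delta'$-algebraic over $E$ for every subset $\Delta'$ of $\Delta$ of size $\tau+1$.
\end{lemma}

\begin{proof}
The number of $\Delta'$-derivatives of order at most $s$ grows like $s^{\tau+1}$, so the condition is necessary. For sufficiency, it is enough to treat one element $a$. Order its derivatives by $\size{\sigma}$, and then lexicographically. As in \cite[\S4.1]{P}, call a derivative a \textbf{leader} if it is algebraic over $E$ and its predecessors. If $\partial^{\sigma}a$ is a leader and $\sigma\leq\rho$, then $\partial^{\rho}a$ is a leader, as one sees by differentiating a minimal polynomial. By hypothesis, for each $\Delta'$, some $\Delta'$-derivative is a leader. Choose one for each $\Delta'$, and let $M$ bound the entries of their indices. Then the index of a non-leader has at most $\tau$ entries greater than $M$. So there are $O(s^{\tau})$ non-leaders of order at most $s$; and they form a transcendence-basis of the field in question.
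\end{proof}

In particular, an element has type less than $m$ just when it solves some nontrivial differential equation.

A \textbf{closed set over $E$} is a Kolchin-closed one: the zero-set $X$ of a family of differential polynomials over $E$. Its points in an extension $F$ compose $X(F)$. By the Ritt--Raudenbush theorem, finitely many polynomials suffice to define $X$, and $X$ has finitely many irreducible components over $E$, each with a generic point. I say that $X$ has type at most $\tau$ if all of its points, in all extensions, have type at most $\tau$ over $E$. Such sets are closed under finite unions. The smallest closed set over $E$ that contains a tuple is its \textbf{locus}; it has the same type as the tuple.

\section{Approximation with one derivation}\label{sect:one}

In this section, $k(t)$ and $k((t))$ have the derivation $d/dt$. The \textbf{degree} of a rational function is the greater of the degrees of its numerator and denominator in lowest terms.

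\subsection{Single functions}

Roth's theorem \cite{R} holds for algebraic power series, by Uchiyama \cite{U}. For solutions of differential equations there is the following, which goes back in qualitative form to Maillet.

\begin{theorem}[Kolchin \cite{K59}]\label{thm:kolchin}
Suppose $f$ is in $k[[t]]$, but not in $k(t)$, and solves a nontrivial algebraic differential equation over $k(t)$. Then there are $e$ and $c$ such that $\ord(f-r)\leq e\deg r+c$ for all $r$ in $k(t)$.
\end{theorem}

One substitutes $r$ in a differential polynomial that vanishes at $f$, and compares the order of the result with its degree. The exponent $e$ so obtained grows with the order and degree of the equation.

\subsection{Linear forms}

Schmidt's subspace theorem \cite{S72} has analogues for algebraic functions; see Wang \cite{W} for an effective one. It also has the following analogue, which I shall not use.

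\begin{theorem}[Chudnovsky--Chudnovsky \cite{CC}, Osgood \cite{O}]
Suppose the elements $f_0,\dots,f_{n-1}$ of $k[[t]]$ are linearly independent over $k(t)$, and each solves a nontrivial linear differential equation over $k(t)$. For every positive $\eps$ there is $c$ such that, for all polynomials $p_i$, not all $0$,
\begin{equation*}
\ord\sum_{i<n}p_if_i\leq(n+\eps)\max_{i<n}\deg p_i+c.
\end{equation*}
\end{theorem}

Several ideas below come from this tradition. Auxiliary differential polynomials, forced to vanish at good approximations, are used by Kolchin, by Schmidt \cite{S79}, and by Osgood. Lemma~\ref{lem:balanced} plays the part of the law of large numbers in Roth's proof. The replacement of one good vector by a well-chosen basis is Schmidt's \cite{S72}, and the attention paid to the resulting flag follows Faltings and W\"ustholz \cite{FW}. Two further things are needed here. Lemma~\ref{lem:growth} shows that auxiliary polynomials are plentiful even in infinite transcendence degree. Lemma~\ref{lem:flag} takes the place of Roth's non-vanishing lemma.

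\section{Approximation with several derivations}\label{sect:several}

\subsection{Heights}\label{subsect:heights}

From now on, $K$ is a field $k(t)$ of rational functions, with commuting derivations $\partial_i$ such that $\partial_ik\subseteq k$ and $\partial_it\in k[t]$ whenever $i<m$. For example, $K$ may be $\mathbb C(x_0,\dots,x_{m-1})$ with the partial derivatives, where $t=x_0$ and $k=\mathbb C(x_1,\dots,x_{m-1})$. But $k$ may also be a field of meromorphic functions.

A \textbf{place} of $K$ is either $\deg\pi\cdot\ord_{\pi}$, for some monic irreducible $\pi$ in $k[t]$, or the infinite place, which takes a polynomial to the negative of its degree. The value-group of a place $v$ is $\deg v\cdot\mathbb Z$, where $\deg v$ is $\deg\pi$ or $1$ respectively. For nonzero $a$ in $K$,
\begin{equation}\label{eqn:sum}
\sum_vv(a)=0.
\end{equation}
For each $v$ there is a constant $c_v$ such that
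\begin{equation}\label{eqn:cont}
v(\partial_ia)\geq v(a)-c_v;
\end{equation}
this is clear for polynomials, and follows for quotients by taking logarithmic derivatives. So the derivations extend continuously to the completion $K_v$, where they commute and satisfy~\eqref{eqn:cont}.

For a vector, matrix, or polynomial $y$ over $K_v$, let $v(y)$ be the least value of an entry or coefficient. The \textbf{height} of a nonzero $y$ in $K^n$ is given by
\begin{equation*}
h(y)=-\sum_vv(y).
\end{equation*}
Thus $h(y)\geq0$, and $h(1,r)=\deg r$. For $g$ in $\GL_n(K_v)$, let
\begin{equation*}
\norm g=\max\bigl(0,-v(g),-v(g^{-1})\bigr).
\end{equation*}

\subsection{A counterexample}\label{subsect:heat}

Theorem~\ref{thm:kolchin} is false with two derivations. Let $k=\mathbb C(x)$, with $\partial_0=t\,\partial/\partial t$ and $\partial_1=x\,\partial/\partial x$. The series
\begin{equation*}
f=\sum_{j\geq1}x^{j!}\,t^{(j!)^2}
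\end{equation*}
solves the heat equation $\partial_0f=\partial_1^2f$. Its partial sums $r_j$ satisfy
\begin{equation*}
\ord_t(f-r_j)=(j+1)^2\deg r_j.
\end{equation*}
So no exponent is valid with only finitely many exceptions. Nor is one valid outside a closed set of type $0$. Indeed, by continuity, a closed set containing infinitely many $r_j$ contains $f$. If $f$ had type $0$, it would solve an equation in $\partial_0$ alone, contrary to Theorem~\ref{thm:kolchin}. However, the $r_j$ all solve the heat equation, and so they lie in a closed set of type $1$. This is the phenomenon that turns out to be general.

\subsection{The exponent}

Allowing a closed set of exceptions does not permit an exponent less than $2$. Let $K=\mathbb C(x_0,\dots,x_{m-1})$ as above. If a polynomial $p$ has total degree at most $e$ and is not divisible by $t-1$, let
\begin{equation*}
r=\frac{t^Np}{t^Np+(t-1)^N}.
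\end{equation*}
Then $\ord_tr+\ord_{t-1}(r-1)\geq2N$, while $\deg r\leq N+e$. For no $N$ do these $r$ all solve one nontrivial equation of order at most $e$. For the $p$ would then do so too, whereas the derivatives of $p$ up to order $e$ can be prescribed at a general point.

\section{The subspace theorem}\label{sect:main}

The first three subsections are pure differential algebra, over an arbitrary differential field $E$. They will eventually be applied with a subset of $\Delta$ in place of $\Delta$. An integer $n$, at least $2$, is fixed throughout.

\subsection{Terminology}\label{subsect:terms}

Let $\ell$ be a large integer, and $d=\ell^m$. In this subsection, $\sigma$ ranges over the $d$ elements of $\omega^m$ whose entries are less than $\ell$. For any differential field $F$, the map $\nabla$ given by
\begin{equation*}
\nabla a=\sum_{\sigma}\frac{\partial^{\sigma}a}{\sigma!}\,\xi^{\sigma}
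\end{equation*}
is a ring-homomorphism from $F$ to $F[\xi_0,\dots,\xi_{m-1}]/(\xi_0^{\ell},\dots,\xi_{m-1}^{\ell})$.

Take $nd$ indeterminates $Y_{j,\sigma}$, where $j<n$. Write $Y_j$ for $\sum_{\sigma}Y_{j,\sigma}\xi^{\sigma}$, and $Y$ for the column of the $Y_j$. A \textbf{form} will mean a homogeneous polynomial of degree $d$ in the $Y_{j,\sigma}$. Let $D$ be the number of monomials of this degree. A matrix $g$ in $\GL_n(F)$ acts on forms by
\begin{equation*}
P^g(Y)=P(\nabla g\cdot Y).
\end{equation*}
That is, $Y_{i,\sigma}$ is replaced with
\begin{equation}\label{eqn:subst}
\sum_{j<n}\sum_{\rho\leq\sigma}\frac{\partial^{\rho}g_{ij}}{\rho!}\,Y_{j,\sigma-\rho}.
\end{equation}
Since $\nabla$ is a homomorphism, $(P^g)^{g'}=P^{gg'}$.

The \textbf{multidegree} of a monomial is $(\mu_j\colon j<n)$, where $\mu_j$ is its degree in the coefficients of $Y_j$. For positive $\eta$, a monomial of degree $d$ is \textbf{$\eta$-balanced} if $\size{\mu_j-d/n}\leq\eta d$ for each $j$. A form is $\eta$-balanced if all of its monomials are.

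\begin{lemma}\label{lem:balanced}
For every positive $\eta$ there is a positive $\kappa$ such that, for large $\ell$, at most $\exp(-\kappa d)\cdot D$ monomials of degree $d$ fail to be $\eta$-balanced.
\end{lemma}

\begin{proof}
Let $H(x)=(1+x)\log(1+x)-x\log x$. By Stirling's formula, the number of monomials of multidegree $\mu$ is
\begin{equation*}
\prod_{j<n}\binom{\mu_j+d-1}{\mu_j}=\exp\Bigl(d\sum_{j<n}H(\mu_j/d)+O(\log d)\Bigr),
\end{equation*}
uniformly in $\mu$. The function $H$ is continuous and strictly concave on $[0,1]$. So on the simplex $\sum_jx_j=1$, the sum $\sum_jH(x_j)$ attains its maximum only at the center, and stays below the maximum by a fixed amount when some $\size{x_j-1/n}$ is at least $\eta$. There are at most $(d+1)^n$ multidegrees, and the claim follows.
\end{proof}

\subsection{Auxiliary forms}

A form over $E$ can be made balanced with respect to a given matrix over an extension, at a cost measured by the next lemma. The point is that the cost is $\exp(o(d))$.

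\begin{lemma}\label{lem:growth}
Let finitely many elements be given that are $\Delta$-algebraic over $E$. Consider those of their derivatives whose indices have all entries less than $\ell$. The products of at most $d$ of these span a space over $E$ whose dimension is at most $\exp(O(\ell^{m-1}\log\ell))$.
\end{lemma}

\begin{proof}
The bounds for the several elements can be multiplied, so consider one element $a$. Let $G$ be a nonzero differential polynomial over $E$ that vanishes at $a$ and has least possible total degree, $e$. Choose a linear function $\phi$ on $\omega^m$, with positive integer coefficients, that is injective on the indices of the derivatives occurring in $G$. Among these indices, let $\rho$ maximize $\phi$. Let $a^*$ be the value at $a$ of the partial derivative of $G$ with respect to $\partial^{\rho}x$. By minimality of $e$, we have $a^*\neq0$.

Define the \textbf{excess} of $\partial^{\gamma}a$ to be $\max(0,\phi(\gamma)-\phi(\rho))$. Call $\partial^{\gamma}a$ \textbf{basic} unless $\gamma=\rho+\beta$ for some nonzero $\beta$ in $\omega^m$. Derivatives of excess $0$ are basic. I claim that a derivative of positive excess $p$ is a polynomial over $E$, of degree at most $(e+1)(2p-1)$, in $1/a^*$ and the basic derivatives of excess at most $p$.

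For basic derivatives this is trivial. Consider $\partial^{\rho+\beta}a$, where $\phi(\beta)=p$, and assume the claim for smaller excess. Apply $\partial^{\beta}$ to the equation $G(a)=0$. The terms in which all of $\partial^{\beta}$ falls on a single factor $\partial^{\rho}a$ add up to $a^*\cdot\partial^{\rho+\beta}a$. Every other term is an element of $E$ times a product of at most $e$ factors $\partial^{\pi_j+\beta_j}a$, where
\begin{equation*}
\phi(\pi_j)\leq\phi(\rho),\qquad\sum_j\beta_j\leq\beta,\qquad(\pi_j,\beta_j)\neq(\rho,\beta),
\end{equation*}
and each $\pi_j$ occurs in $G$. So the excesses of these factors are each less than $p$, and their sum is at most $p$. Let the positive ones be $p_1,\dots,p_q$. Whether $q$ is $0$, or $1$, or greater, we have $\sum_j(2p_j-1)\leq2p-2$. After division by $a^*$, the term is therefore a polynomial of the required kind, of degree at most $1+e+(e+1)(2p-2)$. This proves the claim.

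The derivatives in the statement have excess $O(\ell)$. The index $\gamma$ of a basic derivative is $\rho$, or else $\gamma(i)<\rho(i)$ for some $i$; so there are $O(\ell^{m-1})$ basic derivatives of excess $O(\ell)$. Thus the products in the statement are polynomials of degree $O(\ell^{m+1})$ in a fixed list of $O(\ell^{m-1})$ elements.
\end{proof}

\begin{lemma}\label{lem:aux}
Let finitely many invertible $n\times n$ matrices $g$ be given, whose entries are $\Delta$-algebraic over $E$, and let $\eta>0$. For all large $\ell$ there is a space $U$ of forms over $E$, of dimension at least $D/2$, such that $P^g$ is $\eta$-balanced for all $P$ in $U$ and all of the given $g$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:subst}, the coefficient of a given monomial in $P^g$ is a linear combination of the coefficients of $P$, with multipliers in the space that Lemma~\ref{lem:growth} associates with the entries of $g$. Expand the multipliers in a basis of that space. The vanishing of the coefficient then amounts to at most $\exp(O(\ell^{m-1}\log\ell))$ linear conditions over $E$. By Lemma~\ref{lem:balanced}, the number of conditions to be imposed in all is at most
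\begin{equation*}
\exp\bigl(-\kappa\ell^m+O(\ell^{m-1}\log\ell)\bigr)\cdot D,
\end{equation*}
and this is eventually less than $D/2$.
\end{proof}

\subsection{A condition for differential algebraicity}\label{subsect:flag}

Lemma~\ref{lem:aux} has a kind of converse. Suppose real numbers $\alpha_j$ are given such that
\begin{equation}\label{eqn:alpha}
\alpha_0\geq\dots\geq\alpha_{n-1},\qquad\sum_{j<n}\alpha_j=0.
\end{equation}
The \textbf{weight} of a monomial of multidegree $\mu$ is $\sum_j\alpha_j\mu_j$. The weight of a form is the greatest weight of its monomials.

By Gaussian elimination, every $b$ in $\GL_n(F)$ has a factorization
\begin{equation}\label{eqn:pup}
b=\pi up,
\end{equation}
where $\pi$ is a permutation matrix; $u$ has diagonal entries $1$, and its other entries $u_{ij}$ are $0$ unless $\alpha_i<\alpha_j$; and $p_{ij}=0$ whenever $\alpha_i<\alpha_j$. So $u$ is lower triangular. Its entries are affine coordinates for the partial flag determined by the columns of $b$ and the strict inequalities in~\eqref{eqn:alpha}.

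\begin{lemma}\label{lem:flag}
Let $F$ be an extension of $E$, and let $b$ be as in~\eqref{eqn:pup}. Suppose that, for every positive $\eta$ and all large $\ell$, there is a space $U$ of forms over $E$, of dimension at least $D/2$, such that $P^b$ has weight at most $\eta d$ for all $P$ in $U$. Then the entries of $u$ are $\Delta$-algebraic over $E$.
\end{lemma}

\begin{proof}
The matrix $p^{-1}$ has the same shape as $p$. It replaces each variable with a combination of variables of no greater weight, and so it does not increase the weight of a form. Replacing each $P$ with $P^{\pi}$, we see that the hypothesis holds for $u$ in place of $b$. By extending scalars in $U$, we may also assume that $E$ contains every element of $F$ that is $\Delta$-algebraic over it.

Suppose some entry $u_{ij}$ is not in $E$. Choose it with $i-j$ least, and call it $z$. Then $i>j$ and $\alpha_i<\alpha_j$, and the derivatives of $z$ are algebraically independent over $E$. Fix a positive $\eta$ so small that
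\begin{equation}\label{eqn:eta}
\Bigl(\frac1n-\eta\Bigr)(\alpha_j-\alpha_i)>\eta\Bigl(1+\sum_{l<n}\size{\alpha_l}\Bigr).
\end{equation}
Let $\ell$ be large, and let $U$ be as in the hypothesis. In two steps, keeping the dimension of $U$, we shall replace $u$ with the elementary matrix $u'$ that has $z$ in position $(i,j)$ and otherwise agrees with the identity.

First let $u^{\circ}$ agree with $u$ in the positions $(i',j')$ where $i'-j'<i-j$, and be $0$ elsewhere. Then $u^{\circ}$ is lower unitriangular, with entries in $E$. Replace each $P$ with $P^{u^{\circ}}$, and $u$ with $(u^{\circ})^{-1}u$, which is $1+(u^{\circ})^{-1}(u-u^{\circ})$. We still have $u_{ij}=z$; but now, off the diagonal, $u_{i'j'}=0$ whenever $i'-j'<i-j$.

Next choose integers $\chi_0\leq\dots\leq\chi_{n-1}$ such that $\chi_l=\chi_{l+1}$ precisely when $j\leq l<i$. Let $s$ be a new transcendental constant, and let $T$ be the diagonal matrix with entries $s^{\chi_l}$. The $(i',j')$ entry of $TuT^{-1}$ is $s^{\chi_{i'}-\chi_{j'}}u_{i'j'}$. If $i'-j'\geq i-j$, but $(i',j')\neq(i,j)$, then the interval $[j',i']$ is not included in $[j,i]$, and so $\chi_{i'}>\chi_{j'}$. Hence $TuT^{-1}$ is a matrix of polynomials in $s$, whose value at $s=0$ is $u'$.

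Grade the forms by $\sum_l\chi_l\mu_l$. For nonzero $P$ in $U$, let $P_*$ be its component of highest grade, and let that grade be $e$. Then $s^eP^{T^{-1}}$ is a polynomial in $s$, whose value at $0$ is $P_*$. We have
\begin{equation*}
\bigl(s^eP^{T^{-1}}\bigr)^{TuT^{-1}}=s^e(P^u)^{T^{-1}},
\end{equation*}
and the right member has the same monomials in $Y$ as $P^u$. Putting $s=0$ shows that $P_*^{u'}$ has weight at most $\eta d$. The forms $P_*$ span the graded space associated with $U$; call it $U'$. It has the same dimension as $U$, and $Q^{u'}$ has weight at most $\eta d$ for all $Q$ in $U'$.

Now let $\theta(Q)$ be the result of putting $Y_i=0$ in $Q^{u'}$. This too has weight at most $\eta d$. The map $\theta$ is the $E$-algebra homomorphism that replaces $Y_i$ with $\nabla z\cdot Y_j$ and fixes the other $Y_l$. It is \emph{injective.} Indeed, $Y_j$ is a unit in the truncated polynomial ring over the field of its coefficients. So the coefficients of $\nabla z\cdot Y_j$ and of the $Y_l$ (where $l\neq i$) generate the same field over $E$ as do the coefficients of $\nabla z$ and of these $Y_l$; and the latter are algebraically independent.

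A monomial of multidegree $\mu$ is taken by $\theta$ to a form all of whose monomials have weight
\begin{equation}\label{eqn:moved}
\sum_{l<n}\alpha_l\mu_l+(\alpha_j-\alpha_i)\mu_i.
\end{equation}
Group the terms of $Q$ according to this number. By injectivity, each nonzero group has a nonzero image, and images of different groups cannot cancel. So~\eqref{eqn:moved} is at most $\eta d$ for every monomial of every $Q$ in $U'$. But for an $\eta$-balanced monomial, the first sum in~\eqref{eqn:moved} is at least $-\eta d\sum_l\size{\alpha_l}$, by~\eqref{eqn:alpha}; and then the whole exceeds $\eta d$, by~\eqref{eqn:eta}. Thus $U'$ lies in the span of the monomials that are not $\eta$-balanced. For large $\ell$, this contradicts Lemma~\ref{lem:balanced}.
\end{proof}

\subsection{Exceptional hyperplanes}

Return to the field $K$ of \S\ref{subsect:heights}. Let $S$ be a finite set of places. For each $v$ in $S$, suppose we have $g_v$ in $\GL_n(K_v)$, and real numbers $w_{v,i}$ such that $\sum_{i<n}w_{v,i}=0$. For nonzero $y$ in $K^n$, let
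\begin{equation*}
\delta_v(y)=
\begin{cases}
\min_{i<n}\bigl(v((g_vy)_i)-w_{v,i}\bigr),&\text{if }v\in S,\\
v(y),&\text{otherwise,}
\end{cases}
\qquad\quad
\delta(y)=\sum_v\delta_v(y).
\end{equation*}
By~\eqref{eqn:sum}, scaling $y$ does not change $\delta(y)$. Write also
\begin{equation*}
\Theta=\sum_{v\in S}v(\det g_v),\qquad C_S=n\sum_{v\in S}\deg v.
\end{equation*}
The following is a standard form of Minkowski's second theorem.

\begin{lemma}\label{lem:basis}
Every basis $(b_j\colon j<n)$ of $K^n$ satisfies $\sum_j\delta(b_j)\leq\Theta$. Some basis satisfies $\sum_j\delta(b_j)\geq\Theta-C_S$.
\end{lemma}

\begin{proof}
Let $b$ be the matrix with columns $b_j$. When $v\in S$, we have
\begin{equation}\label{eqn:entry}
v((g_vb)_{ij})\geq w_{v,i}+\delta_v(b_j),
\end{equation}
so $v(\det g_v)+v(\det b)\geq\sum_j\delta_v(b_j)$. At the other places, $v(\det b)\geq\sum_j\delta_v(b_j)$. Adding these inequalities gives the first claim.

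The conditions $\delta_v(y)\geq0$ define the stalks of a vector bundle on the projective line over $k$, with generic fiber $K^n$. They are unchanged if each $w_{v,i}$ is rounded up to a multiple of $\deg v$. So the bundle has degree at least $\Theta-C_S$. Over any field, a vector bundle on the projective line is a direct sum of line bundles \cite{HM}. Let $b_j$ be a nonzero rational section of the $j$th summand. Then $\delta_v(b_j)$ is at least $\deg v$ times the order of this section at $v$, and so $\delta(b_j)$ is at least the degree of the summand.
\end{proof}

\begin{theorem}\label{thm:main}
Let $E$ be a differential subfield of $K$, and let $X$ be a closed set of $n\times n$ matrices over $E$, of type at most $\tau$, where $\tau<m$. Let $S$ be a finite set of places, and $\eps>0$. Then there are a closed set $Z$ of $n$-tuples over $E$, of type at most $\tau$, and a number $c$, with the following property. Suppose $g_v$ is an invertible element of $X(K_v)$ for each $v$ in $S$, and $y$ is a nonzero element of $K^n$ such that
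\begin{equation}\label{eqn:main}
\sum_{v\in S}\sum_{i<n}\bigl(v((g_vy)_i)-v(y)\bigr)\geq(n+\eps)\,h(y)+c\Bigl(1+\sum_{v\in S}\norm{g_v}\Bigr).
\end{equation}
Then $\sum_{i<n}z_iy_i=0$ for some nonzero $z$ in $Z(K)$.
\end{theorem}

\begin{proof}
We may assume $\eps\leq1$. We may also assume that $S$ contains the infinite place: adjoin the identity matrix to $X$, and use it at that place.

Suppose no pair $(Z,c)$ has the property, where $Z$ has type at most $\tau$ and $c$ is a positive integer. For each pair choose a counterexample $((g_v),y)$. The pairs form a directed set; take an ultrafilter on it that contains every final segment. All limits below are along this ultrafilter, and implied constants are independent of the pair. Write
\begin{equation*}
\Gamma=1+\sum_{v\in S}\norm{g_v},\qquad N=h(y)+c\Gamma.
\end{equation*}
Then $\Gamma/N$ tends to $0$.

We first attach a basis to each counterexample. Each term on the left of~\eqref{eqn:main} lies in $[-\norm{g_v},\infty]$. Lower the terms to real numbers $\lambda_{v,i}$, still at least $-\norm{g_v}$, whose sum is exactly $(n+\eps)h(y)+c\Gamma$. Then $\sum\size{\lambda_{v,i}}\leq(2n+1)N$. Let
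\begin{equation*}
w_{v,i}=\lambda_{v,i}-\frac1n\sum_{l<n}\lambda_{v,l},
\end{equation*}
and define $\delta$ accordingly. With $B=4n+2$, we have
\begin{equation}\label{eqn:w}
\sum_{v\in S}\sum_{i<n}\size{w_{v,i}}\leq BN,\qquad
\delta(y)\geq-h(y)+\frac1n\sum_{v,i}\lambda_{v,i}\geq\frac{\eps}nN.
\end{equation}
Take a basis $(b_j)$ as in the second part of Lemma~\ref{lem:basis}, in decreasing order of $\delta(b_j)$. Scale each $b_j$ so that its entries are coprime elements of $k[t]$. Then $\delta_v(b_j)=0$ when $v\notin S$.

Since $v(g_vb_j)\leq v(b_j)+\norm{g_v}$ and heights are non-negative, $\delta(b_j)\leq\Gamma+BN$. Since $\size{\Theta}\leq n\Gamma$, we have $\sum_j\delta(b_j)=O(\Gamma)$. Hence the ratios $\delta(b_j)/N$ are bounded, and their limits $\alpha_j$ satisfy~\eqref{eqn:alpha}.

Let $K^*$ be the ultrapower of the differential field $K$. The vectors $y$ determine a vector $y^*$ over $K^*$, and the bases determine a matrix $b^*$ in $\GL_n(K^*)$. If $b_j$ occurs in the expansion of $y$, then replacing $b_j$ with $y$ gives another basis, so $\delta(y)\leq\delta(b_j)+C_S$ by Lemma~\ref{lem:basis}. By~\eqref{eqn:w} therefore,
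\begin{equation}\label{eqn:span}
y^*\text{ is in the span of those columns }b^*_j\text{ for which }\alpha_j>0.
\end{equation}
Factor $b^*$ as $\pi up$, as in~\eqref{eqn:pup}. I claim that $u$ has type at most $\tau$ over $E$.

Fix a subset $\Delta'$ of $\Delta$ of size $\tau+1$, and read \S\S\ref{subsect:terms}--\ref{subsect:flag} with $\Delta'$ in place of $\Delta$. By Lemmas~\ref{lem:type} and~\ref{lem:flag}, it is enough to verify the hypothesis of the latter for $b^*$. Let $\eta>0$. Take generic points of the components of $X$, and discard any that are singular matrices. By Lemma~\ref{lem:type}, the inverses of the remaining ones have $\Delta'$-algebraic entries. For large $\ell$, Lemma~\ref{lem:aux}, applied to these inverses, gives a space $U$. Fix $\ell$, and a nonzero $P$ in $U$; implied constants may now depend on these. Each coefficient of $P^{g^{-1}}$ is a differential polynomial over $E$ in the entries of $g$, divided by a power of $\det g$. If it vanishes at the generic point of a component, it vanishes at all invertible points of that component. So $P^{g_v^{-1}}$ is $\eta$-balanced, for each $v$ in $S$ and each counterexample.

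Let $q$ be the coefficient in $P^b$ of some monomial of multidegree $\mu$. Then $q\in K$. If $v\notin S$, then $v(q)\geq v(P)$, since all derivatives of the entries of $b$ are in $k[t]$. If $v\in S$, write
\begin{equation*}
P^b=\bigl(P^{g_v^{-1}}\bigr)^{g_vb}.
\end{equation*}
By~\eqref{eqn:subst}, $q$ is a rational linear combination of products, each consisting of a coefficient of $P^{g_v^{-1}}$ and $d$ derivatives of entries of $g_vb$. Of these entries, $\mu_j$ come from column $j$ and $\nu_i$ from row $i$, where $\nu$ is the multidegree of a monomial of $P^{g_v^{-1}}$. By~\eqref{eqn:cont}, the coefficient has value at least $-O(\Gamma)$. Since the monomial is $\eta$-balanced,
\begin{equation*}
\sum_{i<n}\nu_iw_{v,i}=\sum_{i<n}\Bigl(\nu_i-\frac dn\Bigr)w_{v,i}\geq-\eta d\sum_{i<n}\size{w_{v,i}}.
\end{equation*}
So~\eqref{eqn:cont} and~\eqref{eqn:entry} give
\begin{equation*}
v(q)\geq\sum_{j<n}\mu_j\delta_v(b_j)-\eta d\sum_{i<n}\size{w_{v,i}}-O(\Gamma).
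\end{equation*}
If $q\neq0$, then by summing over all places and using~\eqref{eqn:sum}, we obtain
\begin{equation*}
\sum_{j<n}\mu_j\delta(b_j)\leq\eta dBN+O(\Gamma).
\end{equation*}
Divide by $N$ and pass to the limit. The result is that $P^{b^*}$ has weight at most $B\eta d$. As $\eta$ was arbitrary, the claim is proved.

Finally, let $z^*$ be the last row of $(\pi u)^{-1}$. It is nonzero, and it has type at most $\tau$ over $E$. The product of $z^*$ with the column $b^*_j$ is $p_{n-1,j}$. This is $0$ when $\alpha_j>0$, because $\alpha_{n-1}\leq0$. So $z^*$ annihilates $y^*$, by~\eqref{eqn:span}. Let $Z^*$ be the locus of $z^*$ over $E$. It is defined by finitely many equations. By \L o\'s's theorem, for almost all pairs $(Z,c)$, the chosen $y$ is annihilated by a nonzero element of $Z^*(K)$. But $Z^*\subseteq Z$ for almost all pairs, and then $y$ was not a counterexample.
\end{proof}

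\subsection{Rational functions again}

When $n=2$, a hyperplane determines the approximation lying on it.

\begin{corollary}\label{cor:roth}
Let $X$ be a closed subset of the affine line over a differential subfield $E$ of $K$, of type at most $\tau$, where $\tau<m$. Let $S$ be a finite set of places, and $\eps>0$. There are a closed subset $Z$ of the line over $E$, of type at most $\tau$, and a number $c$, such that $Z$ contains every $r$ in $K$ that satisfies
\begin{equation*}
\sum_{v\in S}\max\bigl(0,v(f_v-r)\bigr)\geq(2+\eps)\deg r+c
\end{equation*}
for some $f_v$ in $X(K_v)$ with $v(f_v)\geq0$.
\end{corollary}

\begin{proof}
In the theorem, let $y=(1,r)$, and let $g_v$ take $(y_0,y_1)$ to $(y_0,y_1-f_vy_0)$. Then $\norm{g_v}=0$, and~\eqref{eqn:main} holds. So $r=-z_0/z_1$ for some $z$ in a fixed closed set of type at most $\tau$. For each component of that set on which $z_1$ does not vanish identically, take the locus of $-z_0/z_1$ at a generic point. Let $Z$ be the union of these loci.
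\end{proof}

The example in \S\ref{subsect:heat} can now be explained: very good approximations have exactly the type of their limit.

\begin{corollary}\label{cor:type}
Suppose $f\in K_v$ and $v(f)\geq0$. Let $(r_j)$ be a sequence in $K$ whose degrees tend to infinity, with $v(f-r_j)\geq(2+\eps)\deg r_j$ for some fixed positive $\eps$. Then the smallest closed set over $K$ containing all of the $r_j$ has the same type as $f$ over $K$. In particular, $f$ solves a nontrivial differential equation over $K$ if and only if the $r_j$ have such an equation in common.
\end{corollary}

\begin{proof}
By continuity, the closed set contains $f$, so its type is at least that of $f$. If the latter is $m$, we are done. Otherwise apply Corollary~\ref{cor:roth}, with $\eps/2$, to the locus of $f$. It accounts for all but finitely many of the $r_j$, and these have type $0$ over $K$.
\end{proof}

Since $Z$ is the same for all solutions, no solution need be mentioned at all. For evolution equations, such as that of Korteweg and de Vries, this takes the following form.

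\begin{corollary}
Suppose $\partial_0$ is $d/dt$, the other $\partial_i$ vanish at $t$, and $E$ is a differential subfield of $k$. Let $G$ be a differential polynomial over $E$ in one unknown, not involving $\partial_0$. For every positive $\eps$ there are a number $c$ and a nonzero differential polynomial over $E$ that vanishes at every $r$ in $K$ for which
\begin{equation*}
\ord_tr\geq0,\qquad\ord_t\bigl(\partial_0r-G(r)\bigr)\geq(2+\eps)\deg r+c.
\end{equation*}
\end{corollary}

\begin{proof}
The equation $\partial_0x=G(x)$ defines a closed set of type less than $m$. By recursion on coefficients, it has a solution $f$ in $k[[t]]$ with the same constant term as $r$. If $\ord_t(f-r)$ is a finite number $e$, then $\partial_0(f-r)$ has order $e-1$, while $G(f)-G(r)$ has order at least $e$; so $\partial_0r-G(r)$ has order $e-1$. Whether or not $f=r$, Corollary~\ref{cor:roth} applies.
\end{proof}

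The variable $t$ need not be distinguished either. In the following, $\ord$ is the order of vanishing at the origin, and $\deg$ is total degree.

\begin{corollary}
Let $C$ be a field of characteristic $0$, and $x=(x_0,\dots,x_{m-1})$. Suppose $f$ is a nonzero $n$-tuple from $C[[x]]$, each of whose entries solves a nontrivial algebraic partial differential equation over $C(x)$. Let $\tau$ be its type, and $\eps>0$. There are a closed set $Z$ over $C(x)$, of type at most $\tau$, and a number $c$, such that every nonzero $n$-tuple $p$ from $C[x]$ with
\begin{equation*}
\ord\sum_{i<n}p_if_i\geq(n+\eps)\max_{i<n}\deg p_i+c
\end{equation*}
satisfies $\sum_{i<n}z_ip_i=0$ for some nonzero $z$ in $Z(C(x))$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:type}, $\tau<m$. Let $t=x_0$, and let $k$ be generated over $C$ by the $x_i/x_0$. The partial derivatives in these new coordinates span the same space over $C(x)$ as the old ones; so they give the same types and closed sets over $C(x)$. Now $C[[x]]\subseteq k[[t]]$, order at the origin is the place $v$ given by $t$, and total degree is degree in $t$. Complete the row $f$ to an invertible matrix $g_v$ by means of rows of the identity matrix, and let $X$ be the locus of $g_v$. The added rows contribute non-negative terms to the left member of~\eqref{eqn:main}. Since $v(p)\geq0$ and $h(p)\leq\max_i\deg p_i-v(p)$, the displayed inequality implies~\eqref{eqn:main} for $y=p$, once $c$ is large enough.
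\end{proof}

\end{document}
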